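# Calderón–Zygmund estimates for solution-dependent coefficients without a priori bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known $W^{1,p}$ estimates for $\operatorname{div}A(x,u,\nabla u)=\operatorname{div}F$ assume that $u$ is bounded or in BMO, and that $A$ is continuous in $u$. We remove both assumptions for $2\le p\le 3+\varepsilon$, in every dimension and for every ellipticity ratio, in the interior and for the Dirichlet problem. For $4<p<n$ the assumption on $u$ cannot be removed, even for smooth coefficients. For the conormal problem with $A=a(x,u)\nabla u$ and weight $\operatorname{dist}(x,\partial\Omega)^\alpha$, $0\le\alpha\le1$, we show that the critical exponent is exactly $2+\alpha$.

## 1. Introduction

Let $n\ge2$. Let $\mathcal A(\Lambda)$ be the set of Borel maps $A:\mathbb R\times\mathbb R^n\to\mathbb R^n$ with $A(t,0)=0$ and
$$|A(t,\xi)-A(t,\xi')|\le\Lambda|\xi-\xi'|,\qquad (A(t,\xi)-A(t,\xi'))\cdot(\xi-\xi')\ge\Lambda^{-1}|\xi-\xi'|^2 .$$
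No continuity in $t$ is assumed. We study
$$\operatorname{div}A(x,u,\nabla u)=\operatorname{div}F,\tag{1.1}$$
where $A$ is Borel and $A(x,\cdot,\cdot)\in\mathcal A(\Lambda)$. The question is whether $F\in L^p$ implies $\nabla u\in L^p$.

### Previous results

Nguyen and Phan [NP] proved this implication for bounded solutions when $A$ is Lipschitz in $t$. Byun, Palagachev and Shin [BPS] allowed Hölder dependence on $t$ and Reifenberg flat domains. Phan [P1, P2] replaced boundedness by $u\in\mathrm{BMO}$. Le and Phan [LP] extended the BMO theory to conormal problems with weight $\operatorname{dist}(x,\partial\Omega)^\alpha$. In all these results the constants depend on the assumed bound for $u$.

For $p<n$, solutions need not lie in BMO. To my knowledge, the only general result available in that range is Meyers' estimate [M]. It covers $p<2+\varepsilon$, where $\varepsilon\to0$ as $\Lambda\to\infty$.

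The simplest discontinuous dependence on $u$ arises from the Bellman equation for two operators. Brézis and Evans [BE] proved $W^{3,2}_{\rm loc}$ regularity for that equation and asked about $W^{3,p}$. Caffarelli, De Silva and Savin [CDS] proved $C^{2,1}$ regularity in the plane. Fernández-Real [FR] recently constructed solutions in $\mathbb R^4$ which show that $W^{3,p}$ regularity can fail for any $p>4$.

### Results

Write $\langle f\rangle_B$ for the mean of $f$ over $B$ with respect to a measure $\mu$, which is Lebesgue measure unless stated otherwise. We say that $A$ has *oscillation at most $\delta$* in $\Omega$ if, for all balls $B$ of radius at most $R_0$ centred in $\overline\Omega$,
$$\int_{B\cap\Omega}\ \sup_{t,\ \xi\ne0}\frac{|A(x,t,\xi)-A_B(t,\xi)|}{|\xi|}\,d\mu\le\delta\mu(B).$$
Here $A_B$ is the mean of $A$ over $x\in B\cap\Omega$.

The domain is *$\delta$-Reifenberg flat* if for every $x_0\in\partial\Omega$ and $r\le R_0$ there are coordinates centred at $x_0$ in which $\{x_n>\delta r\}\subset\Omega\subset\{x_n>-\delta r\}$ inside $B_r$.

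**Theorem A.** *There is $p_0=p_0(n,\Lambda)>3$, with $p_0=\infty$ if $n=2$, such that for $2\le p<p_0$ there are $\delta,C>0$, depending only on $n,\Lambda,p$, with the following property.*

*Let $\Omega$ be $\delta$-Reifenberg flat, let $A$ have oscillation at most $\delta$, and let $B$ be a ball of radius at most $R_0/2$. Let $u\in W^{1,2}$ solve (1.1) in $\Omega\cap2B$ and vanish on $\partial\Omega\cap2B$. Extend $u$ and $F$ by zero. Then*
$$\langle|\nabla u|^p\rangle_B^{1/p}\le C\langle|\nabla u|^2\rangle_{2B}^{1/2}+C\langle|F|^p\rangle_{2B}^{1/p}.\tag{1.2}$$
*No assumption on $\partial\Omega$ is needed if $2B\subset\Omega$.*

For bounded $\Omega$ and $u\in W^{1,2}_0(\Omega)$, a covering and the energy inequality give $\|\nabla u\|_{L^p}\le C\|F\|_{L^p}$, with $C$ independent of $u$ and $F$.

For the conormal problem, let $\Omega=\{x_n>0\}$ and $d\mu=x_n^\alpha1_\Omega\,dx$. A *conormal solution* in $2B$ is a function $u\in W^{1,2}(2B,\mu)$ with
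$$\int(A(x,u,\nabla u)-F)\cdot\nabla\phi\,d\mu=0\qquad\text{for all }\phi\in C_c^\infty(2B).$$

**Theorem B.** *Let $\alpha>0$ and $A=a(x,t)\xi$. There is $p_1=p_1(n,\Lambda,\alpha)>\min\{2+\alpha,3\}$ such that for $2\le p<p_1$ there are $\delta,C>0$, depending only on $n,\Lambda,\alpha,p$, with the following property. If $A$ has oscillation at most $\delta$, then (1.2) holds with $\mu$-means for all conormal solutions in $2B$, whenever $B$ is centred in $\overline\Omega$ and has radius at most $R_0/2$.*

Flattening the boundary as in [LP, §4] changes the coefficients by $O(\delta)$. For these $A$, $\alpha$ and $p$, the global gradient estimate of [LP] therefore holds without the BMO hypothesis and without continuity in $t$.

**Theorem C.** *Suppose that either*

1. *$\mu$ is Lebesgue measure and $4<p<n$, or*
2. *$d\mu=x_n^\alpha1_{\{x_n>0\}}dx$, $\alpha\ge0$, and $2+\alpha<p<n+\alpha$.*

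*Then there are a smooth uniformly elliptic matrix $a(t)$, constant on $t\ge1$ and on $t\le-1$, and compactly supported $u\in W^{1,2}(\mu)$ and $F\in L^p(\mu)$, such that*
$$\int(a(u)\nabla u-F)\cdot\nabla\phi\,d\mu=0\quad\text{for all }\phi\in C_c^\infty(\mathbb R^n),\qquad\text{but }\nabla u\notin L^p(\mu).$$
*In case 1 the matrix is symmetric.*

So the BMO hypothesis in [LP, P1, P2] cannot simply be deleted. For $0\le\alpha\le1$, the largest exponent for which the conormal estimate holds for all elliptic matrices $a(t)$ is exactly $2+\alpha$. At $\alpha=0$ the positive half of this statement is just the energy estimate.

**Corollary 1.** *Let $n\le3$ and $2\le p<\infty$, and suppose $|A(x,t,\xi)-A(x,t',\xi)|\le\Lambda|t-t'||\xi|$. Let $\Omega$ be bounded and $\delta$-Reifenberg flat, and let $A$ have oscillation at most $\delta$, for a small $\delta=\delta(\Lambda,p)$. Then every $W^{1,2}_0$ solution of (1.1) with $F\in L^p$ lies in $W^{1,p}$.*

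*Proof.* Theorem A covers everything except $n=3<p$. In that case $u$ is Hölder continuous on $\overline\Omega$ by De Giorgi–Nash. Thus $A(x,u(x),\xi)$ has small oscillation at small scales, and the theory for $u$-independent coefficients [BW] applies. ∎

**Corollary 2.** *Let $L_1,L_2$ be constant-coefficient elliptic operators with ellipticity constant $\Lambda$. Let $f_i\in W^{1,p}_{\rm loc}$ with $2\le p<p_0$. Then every $W^{3,2}_{\rm loc}$ solution of $\max_i(L_iv-f_i)=0$ lies in $W^{3,p}_{\rm loc}$. In particular, $p=3$ is always allowed.*

*Proof.* Put $u=(L_1v-f_1)-(L_2v-f_2)$. Then $L_1v=f_1-u_-$ and $L_2v=f_2-u_+$. Hence $L_1u_+-L_2u_-=L_1f_2-L_2f_1$, which has the form (1.1) with $F\in L^p_{\rm loc}$. Theorem A gives $u\in W^{1,p}_{\rm loc}$, so $L_1v\in W^{1,p}_{\rm loc}$. ∎

For $n\ge4$, the best interior exponent valid for all $\Lambda$ thus lies in $[3,4]$. I do not determine it. Theorem B does not treat $\alpha<0$ or nonlinear dependence on the gradient.

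### Method and standard tools

Derivatives along a level set of $u$ do not see the dependence of $A$ on $u$. Section 2 shows that these derivatives control the *full* gradient of the normal flux. This gives an $L^3$ bound for regular equations.

Freezing $u$ in the coefficients is no longer possible. Section 3 replaces it by a form of Kruzhkov's doubling of variables [K] that survives arbitrary oscillation of $A$ in $t$.

We use the following standard facts [G]. If $G\cdot\nabla w\ge c|\nabla w|^2$ and $|G|\le C|\nabla w|$, then $G=a(x)\nabla w$ for a measurable uniformly elliptic matrix $a$. The estimates of Caccioppoli, De Giorgi and Meyers therefore apply. De Giorgi's bound $\sup_Bw_+\le C\langle w_+^2\rangle_{2B}^{1/2}$ requires only
$$\int\zeta^2|\nabla(w-c)_+|^2\le C\int|\nabla\zeta|^2(w-c)_+^2\qquad(c\ge0,\ \zeta\in C_c^\infty).\tag{1.3}$$
Finally, $\nabla u=0$ a.e. on $u^{-1}(Z)$ whenever $Z\subset\mathbb R$ is a null set.

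## 2. The cubic estimate

**Proposition 2.1.** *Let $A\in\mathcal A(\Lambda)$ be Lipschitz on $\mathbb R\times\mathbb R^n$. Let $\operatorname{div}A(v,\nabla v)=f$ in $B_2$, with*
$$\|v\|_{L^\infty}+\|\nabla v\|_{L^2}+\|f\|_{W^{1,2}}\le K.$$
*Then $\|\nabla v\|_{L^3(B_1)}\le C(n,\Lambda,K)$. If $n=2$, then $\|\nabla v\|_{L^p(B_1)}\le C(\Lambda,K,p)$ for all $p<\infty$.*

The constants do not depend on the Lipschitz constant $L$ of $A$ in $t$.

*Proof.* Difference quotients give $v\in W^{2,2}_{\rm loc}$ and $\tau:=A(v,\nabla v)\in W^{1,2}_{\rm loc}$. They also give, at a.e. point and for every direction $e$,
$$|\partial_e\tau|\le\Lambda|\partial_e\nabla v|+L|\partial_ev|,\qquad \partial_e\tau\cdot\partial_e\nabla v\ge\Lambda^{-1}|\partial_e\nabla v|^2-L|\partial_ev||\partial_e\nabla v|.\tag{2.1}$$

Let $g=|\nabla v|$. Where $g>0$, put
$$\nu=\nabla v/g,\qquad q=\tau\cdot\nu,\qquad T^2=\sum_{a}|\partial_{e_a}\nabla v|^2,$$
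where $e_1,\dots,e_{n-1}$ is an orthonormal basis of $\nu^\perp$. Set these quantities to zero where $g=0$. Note that $g/\Lambda\le q\le\Lambda g$.

Let $\nu^\varepsilon=\nabla v/\max(g,\varepsilon)$. The gradients of $\tau\cdot\nu^\varepsilon$ and $(\tau\cdot\nu^\varepsilon)\nu^\varepsilon$ are bounded by $C(|D\tau|+|D^2v|)$. Hence $q$ and $V:=q\nu$ belong to $W^{1,2}_{\rm loc}$.

On $\{g>0\}$ we have $\partial_i\nu=g^{-1}\sum_a(\partial_{e_a}\partial_iv)e_a$, and the terms containing $L$ in (2.1) vanish for $e=e_a$. Therefore
$$|D\nu|=\frac Tg,\qquad \partial_j\tau_i\,\partial_i\nu_j=\frac1g\sum_a\partial_{e_a}\tau\cdot\partial_{e_a}\nabla v\ge\frac{T^2}{\Lambda g}.\tag{2.2}$$
The equation gives $\nu\cdot\partial_\nu\tau=f-\sum_ae_a\cdot\partial_{e_a}\tau$. Since $\partial_eq=\nu\cdot\partial_e\tau+\tau\cdot\partial_e\nu$, we obtain
$$|\nabla q|+|DV|\le C(T+|f|).\tag{2.3}$$

*Step 1: a bound for $T^2/g$.* This is an analogue of the level-set inequality of Sternberg and Zumbrun [SZ]. For compactly supported $Y\in W^{1,2}$,
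$$\int\partial_j\tau_i\,\partial_iY_j=\int f\operatorname{div}Y=-\int\nabla f\cdot Y.$$
Take $Y=\zeta^2\nu^\varepsilon$, with $0\le\zeta\in C_c^\infty(B_2)$ equal to $1$ on $B_1$. Integrating by parts in the cutoff term gives
$$\int\zeta^2\partial_j\tau_i\,\partial_i\nu_j^\varepsilon=-\int\zeta^2\nabla f\cdot\nu^\varepsilon+\int\tau_i\,\partial_j(\nu^\varepsilon_j\partial_i\zeta^2).$$
On $\{g\le\varepsilon\}$, (2.1) gives $\partial_j\tau_i\partial_i\nu_j^\varepsilon\ge-\Lambda L^2\varepsilon$. On the same set, $|\tau||D\nu^\varepsilon|\le C|D^2v|1_{\{g>0\}}$. Thus, as $\varepsilon\to0$,
$$\int_{\{g>\varepsilon\}}\zeta^2\frac{T^2}g\le C+C\int_{\{g>\varepsilon\}}\zeta T+o(1).$$
Young's inequality yields
$$\int_{\{g>0\}}\zeta^2\,T^2/g\le C(n,\Lambda,K).\tag{2.4}$$

*Step 2: the $L^3$ bound.* Let $q_N=\min(q,N)$ and test the equation with $vq_N\zeta^2$. By (2.3),
$$\int\zeta^2q_Nqg=-\int v\big(\zeta^2\tau\cdot\nabla q_N+q_N\tau\cdot\nabla\zeta^2+\zeta^2q_Nf\big)\le C+C\int_{\{q<N\}}\zeta^2gT.$$
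Use $gT\le\eta g^3+\eta^{-1}T^2/g$ with $\eta$ small, absorb the first term, and apply (2.4). Letting $N\to\infty$ gives $\int\zeta^2g^3\le C$.

*Step 3: the plane.* Let $\theta=\nu^\perp$. In the frame $(\nu,\theta)$,
$$\det DV=\frac qg\big(v_{\theta\theta}\partial_\nu q-v_{\nu\theta}\partial_\theta q\big)=\frac qg\big(fv_{\theta\theta}-\partial_\theta\tau\cdot\partial_\theta\nabla v\big).$$
By (2.1) and (2.3), $|DV|^2\le-C_1\det DV+C_2f^2$. Also,
$$\Big|\int\zeta^2\det DV\Big|\le C\int\zeta|V||DV|.$$
Hence $\|V\|_{W^{1,2}(B_1)}\le C$. Since $g\le\Lambda|V|$, Sobolev's inequality finishes the proof. ∎

## 3. Limits of approximate solutions

Let $A_k\in\mathcal A(\Lambda)$ be an arbitrary sequence. Call $(u_k)$ an *approximate solution* in an open set $D$, with limit $(u,\sigma)$, if:

- $u_k\rightharpoonup u$ in $W^{1,2}_{\rm loc}$, and $\sigma_k:=A_k(u_k,\nabla u_k)\rightharpoonup\sigma$ in $L^2_{\rm loc}$;
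- $\operatorname{div}(\sigma_k-F_k)$ is bounded in $L^2_{\rm loc}$ for some $F_k\to0$ in $L^2_{\rm loc}$.

If moreover $\operatorname{div}(\sigma_k-F_k)=0$, call $u$ a *limit solution*. Limit solutions satisfy (1.3), by lower semicontinuity. Their class is invariant, with the same $\Lambda$, under rotations and under $u\mapsto\lambda u(x_0+r\,\cdot)+c$ for $\lambda\ne0$.

### 3.1 A comparison inequality

**Lemma 3.1.** *Let $(u_k)$ and $(v_k)$ be approximate solutions for the same $A_k$, with limits $(u,\sigma)$ and $(v,\tau)$. There is a function $h$ with $1_{\{u>v\}}\le h\le1_{\{u\ge v\}}$ such that*
$$\int h\operatorname{div}\big(\phi(\sigma-\tau)\big)\le0\qquad\text{for all }0\le\phi\in C_c^\infty(D).$$

*Proof.* Fix $0\le\rho\in C_c^\infty(D)$. Let $H$ be the Heaviside function, with $H(0)=1/2$. We first prove
$$\iint H(u(x)-v(y))\,\mathcal D\,dx\,dy\le0,\quad\text{where}\quad \mathcal D=(\operatorname{div}_x+\operatorname{div}_y)\big[\rho(x)\rho(y)(\sigma(x)-\tau(y))\big].\tag{3.1}$$
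Constants may depend on $\rho$, and $o(1)$ refers to $k\to\infty$.

*Level-set densities.* Suppressing the index $k$, define $d_u,N_u,S_u,m_u\in L^1(\mathbb R)$ by
$$\int\psi\,(d_u,N_u,S_u,m_u)\,dt=\int_{\{\nabla u_k\ne0\}}\psi(u_k)\,(1,\nabla u_k,\sigma_k,\sigma_k\cdot\nabla u_k)\,\rho\,dx$$
for bounded Borel $\psi$. Their $L^1$ norms are bounded uniformly in $k$. By disintegration, their values at $t$ are the integrals of $1$, $\xi$, $A_k(t,\xi)$ and $A_k(t,\xi)\cdot\xi$ against one positive measure in $\xi$.

Define the same objects for $v_k$, whose flux we call $\tau_k$. Integrate the monotonicity inequality for $A_k(t,\cdot)$ against the product of the two measures. This and Cauchy–Schwarz give, for a.e. $t$,
$$d_vm_u+d_um_v-S_u\cdot N_v-S_v\cdot N_u\ge0,\qquad |S|^2\le\Lambda^3d\,m.\tag{3.2}$$

Put $R_u=\operatorname{div}(\rho(\sigma_k-F_k))$ and $M_u(t)=-\int_{\{u_k>t\}}R_u$. Integration by parts against functions of $u_k$ shows that
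$$N_u(t)=-\int_{\{u_k>t\}}\nabla\rho,\qquad \|m_u-M_u\|_{L^1}\le\int\rho|F_k||\nabla u_k|=o(1).$$
The functions $M_u$ and $N_u$ are bounded and have bounded variation, uniformly in $k$. Let a tilde denote convolution in $t$ with an even nonnegative mollifier of width $\varepsilon$. For both sequences,
$$\|\tilde m-m\|_{L^1}+\|\tilde N-N\|_{L^1}\le C\varepsilon+o(1),\qquad\|\tilde m-\tilde M\|_{L^\infty}=o(1).\tag{3.3}$$

*Doubling.* Let
$$\mathcal D_k=R_u(x)\rho(y)-\rho(x)R_v(y)+\rho(x)\sigma_k(x)\cdot\nabla\rho(y)-\rho(y)\tau_k(y)\cdot\nabla\rho(x).$$
Then $\mathcal D_k\rightharpoonup\mathcal D$ in $L^2$. We have $\tilde H(-t)=1-\tilde H(t)$, and $R_v$ and $\nabla\rho$ have integral zero. Therefore
$$\begin{aligned}-\iint\tilde H(u_k(x)-v_k(y))\mathcal D_k&=\int\rho\,\big(\tilde M_u(v_k)+\tilde M_v(u_k)\big)dx-\int(S_u\cdot\tilde N_v+S_v\cdot\tilde N_u)\,dt\\&\ge\int\big(d_v\tilde m_u+d_u\tilde m_v-S_u\cdot\tilde N_v-S_v\cdot\tilde N_u\big)dt-o(1).\end{aligned}$$
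The last step uses (3.3) and $\tilde m\ge0$.

Let $E=\{d_u+d_v+|S_u|+|S_v|>L\}$, so that $|E|\le C/L$. By (3.2) and (3.3), the integral over $\mathbb R\setminus E$ is at least $-CL\varepsilon-o(1)$. The integral over $E$ is at least
$$-C\int_E(|S_u|+|S_v|)\ge-C\Big(\int_E(m_u+m_v)\Big)^{1/2}\ge-CL^{-1/2}-o(1).$$
For fixed $\varepsilon$, the factor $\tilde H(u_k(x)-v_k(y))$ converges strongly in $L^2_{\rm loc}$. Letting $k\to\infty$, then $\varepsilon\to0$, then $L\to\infty$ proves (3.1).

*Localisation.* Take $\rho=\rho_r(\cdot-z)$, where $\rho_r$ is a standard mollifier. Multiply (3.1) by $\phi(z)$ and integrate by parts in $z$:
$$\iiint H(u(x)-v(y))\rho_r(x-z)\rho_r(y-z)\Big[\phi(z)\big(\operatorname{div}\sigma(x)-\operatorname{div}\tau(y)\big)+\big(\sigma(x)-\tau(y)\big)\cdot\nabla\phi(z)\Big]\le0.$$
By continuity of translations in $L^1$, replacing $x$ and $y$ by $z$ in the bracket causes an error that vanishes as $r\to0$. Take $h$ to be a weak-* limit of $\iint H(u(x)-v(y))\rho_r(x-z)\rho_r(y-z)\,dx\,dy$. ∎

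### 3.2 The limit controls the approximating gradients

The gradients $\nabla u_k$ need not converge strongly. We control them by comparison with one-dimensional solutions.

Given $A\in\mathcal A(\Lambda)$, a unit vector $e$ and $q>0$, define $\gamma=\gamma_{q,e}(t)$ and $X=X_{q,e}$ by
$$A(t,\gamma e)\cdot e=q,\qquad X(t)=\int_0^t\frac{ds}{\gamma(s)}.$$
Then $\gamma$ is locally Lipschitz in $(q,e)$, uniformly in $t$ and $A$, and
$$q/\Lambda\le\gamma_{q,e}\le\Lambda q,\qquad\gamma_{(1+\theta)q,e}\ge(1+\theta\Lambda^{-2})\gamma_{q,e}\quad(\theta>0).\tag{3.4}$$

For $u\in W^{1,2}$ put $w=X(u)-x\cdot e$, so that $\nabla u=\gamma(u)(e+\nabla w)$. Let $b(t)=A(t,\gamma e)-qe$, which is orthogonal to $e$, and let $J(t)=(b\otimes e-e\otimes b)/\gamma$. The field $J(u)\nabla u$ is divergence free, since it is the row divergence of the skew matrix $\int_0^uJ$. The field
$$G=A(u,\nabla u)-J(u)\nabla u-qe=A(u,\nabla u)-A(u,\gamma e)-\gamma J(u)\nabla w$$
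therefore satisfies
$$\operatorname{div}G=\operatorname{div}A(u,\nabla u),\qquad G\cdot\nabla w\ge q\Lambda^{-2}|\nabla w|^2,\qquad|G|\le Cq|\nabla w|.\tag{3.5}$$
So $w$ solves a uniformly elliptic equation.

For a sequence $A_k$, pass to a subsequence along which the functions $X^k_{q,e}$ converge locally uniformly for all $(q,e)$. Denote the limits by $X_{q,e}$. By (3.5), if $u$ is a limit solution, then $X_{q,e}(u)-x\cdot e$ satisfies (1.3) with $C=C(n,\Lambda)$.

**Lemma 3.2.** *For every approximate solution, $(|\nabla u_k|-\Lambda^2|\nabla u|)_+\to0$ in $L^2_{\rm loc}$.*

*Proof.* By Rellich's theorem we may assume that, locally, $\operatorname{div}\sigma_k=\operatorname{div}E_k$ with $E_k\to E$ in $L^2$. Let $\lambda$ be a weak-* limit of the measures $(|\nabla u_k|-\Lambda^2|\nabla u|)_+^2dx$. The Caccioppoli and Poincaré inequalities give, for every constant vector $E_0$,
$$\lambda(B_r(x))\le C\int_{B_{2r}(x)}\big(|\nabla u|^2+|E-E_0|^2\big).$$
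Hence $\lambda$ is absolutely continuous, and its density vanishes a.e. on $\{\nabla u=0\}$.

The difference quotients of $X_{q,e}$ in $t$ are uniformly locally Lipschitz in $(q,e)$. So, for $t$ outside a single null set $Z$, the derivative $X'_{q,e}(t)$ exists for all $(q,e)$. It is continuous in $(q,e)$ and lies in $[1/(\Lambda q),\Lambda/q]$.

Consider a point $x_0$ with $\nabla u(x_0)=se$, where $s>0$ and $|e|=1$. For a.e. such point, $u(x_0)\notin Z$, the function $u$ is differentiable at $x_0$ in the $L^2$ sense, and $x_0$ is an $L^2$ Lebesgue point of $\nabla u$ and $E$. By the intermediate value theorem there is $q\in[s/\Lambda,\Lambda s]$ with $X'_{q,e}(u(x_0))=1/s$. Then $w=X_{q,e}(u)-x\cdot e$ satisfies
$$\int_{B_{2r}(x_0)}|w-w(x_0)|^2=o(r^{n+2}).$$
Let $w_k=X^k_{q,e}(u_k)-x\cdot e$. By (3.5) and Caccioppoli's inequality,
$$\limsup_k\int_{B_r(x_0)}|\nabla w_k|^2=o(r^n).$$
Since $|\nabla u_k|\le\Lambda^2s(1+|\nabla w_k|)$, the density of $\lambda$ vanishes at $x_0$. Thus $\lambda=0$. ∎

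### 3.3 Regularity of limit solutions

**Proposition 3.3.** *There is $p_0(n,\Lambda)>3$, with $p_0=\infty$ if $n=2$, such that every limit solution satisfies*
$$\langle|\nabla u|^p\rangle_B^{1/p}\le C(n,\Lambda,p)\langle|\nabla u|^2\rangle_{2B}^{1/2}\qquad(2B\subset D,\ 2\le p<p_0).$$

*Proof.* Assume that $B_5\Subset D$ and $\|u\|_{W^{1,2}(B_5)}\le1$. It suffices to bound $\|\nabla u\|_{L^3(B_1)}$, or $\|\nabla u\|_{L^p(B_1)}$ if $n=2$. Scaling then gives a reverse Hölder inequality, and Gehring's lemma and a covering give the statement.

De Giorgi's estimate gives $\|u\|_{L^\infty(B_4)}\le C$, and Lemma 3.2 gives $\|\sigma\|_{L^2(B_4)}\le C$.

*We may assume that each $A_k$ is Lipschitz.* Mollify $A_k$ in $t$ to get $A_k^\varepsilon$, and form $\xi+\chi(\xi)(A_k^\varepsilon(t,\xi)-\xi)$. Here $\chi$ is a compactly supported cutoff, equal to $1$ on a large ball, with $|\xi||\nabla\chi|\le1/(4\Lambda^2)$. The new map is Lipschitz and belongs to $\mathcal A(2\Lambda)$.

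As $\varepsilon\to0$ and the ball grows, the new map converges to $A_k$ for all $\xi$ and all $t$ outside a null set. By dominated convergence, we can make the change in $\sigma_k$ smaller than $1/k$ in $L^2(B_5)$. We absorb this change into $F_k$.

*Comparison solutions.* Choose a smooth function $\omega$ which equals $1$ on $B_3$, is positive in $B_4$, and vanishes elsewhere. Solve
$$\operatorname{div}\big(\omega^2(A_k(v_k,\nabla v_k)-\sigma)\big)=\omega^2(v_k-u),\qquad v_k\in W^{1,2}_0(B_{4-1/k}).$$
A solution exists by the Browder–Minty theorem, applied with the first argument of $A_k$ frozen, followed by Schauder's fixed point theorem. Testing with $v_k$ gives
$$\int\omega^2(|\nabla v_k|^2+v_k^2)\le C.$$
A subsequence is therefore an approximate solution in $B_4$. Its limit $(v,\tau)$ satisfies $\omega\tau\in L^2$ and
$$\operatorname{div}(\omega^2(\sigma-\tau))=\omega^2(u-v).$$

Apply Lemma 3.1 with $\phi=\omega^2\eta$, where $0\le\eta\in C_c^\infty(B_4)$. Apply it again with $u$ and $v$ exchanged, and add. This gives
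$$\int\omega^2\eta|u-v|\le2\int\omega^2|\sigma-\tau||\nabla\eta|\le C\|\omega\nabla\eta\|_{L^2}.$$
Since $\omega\le C\operatorname{dist}(\cdot,\partial B_4)$, we can let $\eta\uparrow1$ with the right side tending to zero. Thus $v=u$.

In $B_3$ we have $\operatorname{div}A_k(v_k,\nabla v_k)=v_k-u$, and the right side is bounded in $W^{1,2}$. The functions $(\pm v_k-\|u\|_{L^\infty(B_4)})_+$ are subsolutions, so $\|v_k\|_{L^\infty(B_2)}\le C$. Proposition 2.1 applies to $v_k$ uniformly in $k$, and weak lower semicontinuity gives the bound for $u$. ∎

**Proposition 3.4.** *Let $u\in W^{1,2}(B_4^+)$ be a limit solution in $B_4^+=B_4\cap\{x_n>0\}$, with zero trace on $\{x_n=0\}$. Then $\|\nabla u\|_{L^p(B_1^+)}\le C\|\nabla u\|_{L^2(B_4^+)}$ for $2\le p<p_0$.*

*Proof.* Normalise $\|\nabla u\|_{L^2}=1$ and put $w_q=X_{q,e_n}(u)-x_n$. The positive parts of $\pm u$ and of $w_q$ have zero trace. By Hardy's inequality, their extensions by zero satisfy (1.3) in $B_4$. In particular $|u|\le C$ in $B_3^+$.

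Suppose that $w_q\le\varepsilon r$ in $B_r^+$, and let $q'=(1+\theta)q$. At points of $B_r^+$ where $w_{q'}>0$, (3.4) gives
$$w_{q'}\le\varepsilon r,\qquad(1+\theta\Lambda^{-2})x_n<X_{q,e_n}(u)\le x_n+\varepsilon r.$$
These points lie in the strip $x_n<\Lambda^2\varepsilon r/\theta$. De Giorgi's bound therefore yields
$$w_{q'}\le C_1\varepsilon^{3/2}\theta^{-1/2}\,\frac r2\qquad\text{in }B_{r/2}^+.$$

Choose $\varepsilon_0$ with $C_1\varepsilon_0^{1/2}\le1/2$. Then choose $q_0=q_0(n,\Lambda)$ so that $w_{q_0}\le\varepsilon_0$ in $B_1^+$. Put $q_{j+1}=(1+2^{-j})q_j$. By induction, $w_{q_j}\le\varepsilon_04^{-j}$ in $B^+_{2^{-j}}$. The sequence $q_j$ is bounded, so $u\le C|x|$.

The same argument applies to $-u$ and at other boundary points. Hence $|u|\le Cx_n$ in $B_2^+$. Proposition 3.3 and Caccioppoli's inequality now bound the mean of $|\nabla u|^p$ on each Whitney ball by a constant. Summing over these balls proves the claim. ∎

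## 4. Proof of Theorem A

We follow the perturbation scheme of Caffarelli and Peral [CP], in the stopping-time form of Acerbi and Mingione [AM]. Fix $2<p<s<p_0$.

**Lemma 4.1.** *There is $C_0=C_0(n,\Lambda,s)$ such that for every $N\ge1$ there is $\delta=\delta(n,\Lambda,s,N)>0$ with the following property. Let $B$ be centred in $\Omega$, and let the hypotheses of Theorem A hold in $20B$. If*
$$\langle|\nabla u|^2+\delta^{-2}|F|^2\rangle_{4B}\le\lambda,$$
*then*
$$\int_{B\cap\{|\nabla u|^2>N\lambda\}}|\nabla u|^2\,d\mu\le C_0N^{1-s/2}\lambda\,\mu(B).$$

*Proof.* By scaling, take $B=B_1$ and $\lambda=1$. Fix $N$, and suppose that the conclusion fails for solutions $u_k$ in domains $\Omega_k$, with $\delta=1/k$. After passing to a subsequence, one of two cases holds.

- $B_3\subset\Omega_k$ for all $k$. Subtract the mean of $u_k$, translating the coefficients in $t$, and put $D=B_3$.
- $\partial\Omega_k$ meets $B_3$ for all $k$. Then $\Omega_k\cap B_4$ converges to $D=\Pi\cap B_4$, where $\Pi$ is a half-space whose boundary meets $\overline{B_3}$.

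In both cases a subsequence of $u_k$ converges weakly in $W^{1,2}$ to some $u$. In the second case $u=0$ outside $\Pi$.

On any ball compactly contained in $D$, the function $u_k$ differs by $o(1)$ in $W^{1,2}$ from a solution of a homogeneous linear uniformly elliptic equation. By Meyers' estimate, $|\nabla u_k|^2$ is locally equi-integrable in $D$. Replacing the coefficients by their mean in $x$ therefore changes the flux by $o(1)$ in $L^2_{\rm loc}(D)$. So $u$ is a limit solution in $D$. Propositions 3.3 and 3.4 give $\|\nabla u\|_{L^s(B_1)}\le C(n,\Lambda,s)$.

No energy concentrates on $\partial\Pi$. Indeed, for small balls centred on $\partial\Pi$, the Caccioppoli and Poincaré inequalities give
$$\limsup_k\int_{B_r(x)}|\nabla u_k|^2\,d\mu\le C\int_{B_{2r}(x)}|\nabla u|^2\,d\mu,\tag{4.1}$$
and we can sum this over a covering of a thin strip. Lemma 3.2 now shows that
$$e_k:=(|\nabla u_k|-\Lambda^2|\nabla u|)_+\to0\quad\text{in }L^2(B_1).$$
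Since $|\nabla u_k|\le2\max(\Lambda^2|\nabla u|,e_k)$,
$$\limsup_k\int_{B_1\cap\{|\nabla u_k|^2>N\}}|\nabla u_k|^2\le C\int_{B_1\cap\{4\Lambda^4|\nabla u|^2>N\}}|\nabla u|^2\le C(n,\Lambda,s)N^{1-s/2}.$$
This is a contradiction if $C_0$ is large enough, independently of $N$. ∎

Now let $B=B_R$ be the ball in Theorem A. Put $g=|\nabla u|^2$ and $f=\delta^{-2}|F|^2$. For $R\le r_1<r_2\le2R$, let
$$\lambda_0=C\Big(\frac R{r_2-r_1}\Big)^{n}\langle g+f\rangle_{2B},$$
with $C$ large.

If $\lambda>\lambda_0$, then a.e. point of $B_{r_1}\cap\{g>\lambda\}$ is the centre of a largest ball of radius at most $r_2-r_1$ on which the mean of $g+f$ equals $\lambda$. Its radius is less than $(r_2-r_1)/100$. Choose a disjoint Vitali subfamily $B_i$ and apply Lemma 4.1 to each $5B_i$. We get
$$\int_{B_{r_1}\cap\{g>N\lambda\}}g\le CN^{1-s/2}\lambda\sum_i\mu(B_i)\le CN^{1-s/2}\int_{B_{r_2}}\big(g1_{\{g>\lambda/4\}}+f1_{\{f>\lambda/4\}}\big).$$

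Put $\Psi(r)=\int_{B_r}g\min(g,T)^{p/2-1}$, which is finite. Multiply the last inequality by $\lambda^{p/2-2}$ and integrate over $0<\lambda<T/N$, using the trivial bound for $\lambda\le\lambda_0$. This gives
$$\Psi(r_1)\le CN^{(p-s)/2}\Big(\Psi(r_2)+\int_{2B}f^{p/2}\Big)+(N\lambda_0)^{p/2-1}\int_{2B}g.$$
Choose $N$ so that $CN^{(p-s)/2}\le1/2$. This fixes $\delta$. The standard iteration lemma [G, Lemma 6.1] removes $\Psi(r_2)$, and letting $T\to\infty$ proves (1.2). ∎

## 5. Proof of Theorem B

In this section $d\mu=x_n^\alpha1_{\{x_n>0\}}dx$ with $\alpha>0$. We write $x=(x',x_n)$, and $\nabla'$ is the gradient in $x'$.

**Proposition 5.1.** *There is $p_1(n,\Lambda,\alpha)>\min\{2+\alpha,3\}$ such that every conormal solution in $B_4$ with $F=0$ and $A=a(t)\xi\in\mathcal A(\Lambda)$ satisfies*
$$\|\nabla u\|_{L^p(B_1,\mu)}\le C\|\nabla u\|_{L^2(B_4,\mu)}\qquad(2\le p<p_1).$$

*Proof.* Normalise $\|\nabla u\|_{L^2(B_4,\mu)}=1$. By the weighted De Giorgi estimate [LP, Lemma 2.10], $u$ is Hölder continuous up to $\{x_n=0\}$, with $[u]_{C^\beta(B_3^+)}\le C$ for some $\beta=\beta(n,\Lambda,\alpha)\in(0,1)$.

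Let $v=u(\cdot+h)$, where $h$ is a small horizontal vector. Put $\sigma=a(u)\nabla u$ and $\tau=a(v)\nabla v$.

*Step 1: comparison up to the boundary.* We claim that
$$\int\operatorname{sgn}(u-v)(\sigma-\tau)\cdot\nabla\phi\,d\mu\le0\qquad(0\le\phi\in C_c^\infty(B_3)).\tag{5.1}$$
If $\phi$ vanishes near $\{x_n=0\}$, this follows from Lemma 3.1 for constant sequences, with test function $x_n^\alpha\phi$. Here we use that $\sigma=\tau$ a.e. on $\{u=v\}$.

For general $\phi$, use $\phi\chi_\varepsilon(x_n)$, where $\chi_\varepsilon$ increases from $0$ to $1$ on $[\varepsilon/2,\varepsilon]$. Average the resulting inequality over horizontal translates of $v$, against a fixed mollifier $\rho$ on $\mathbb R^{n-1}$. The term containing $\chi'_\varepsilon$ is $\int\chi_\varepsilon'(s)(I_u(s)+I_v(s))\,ds$, where
$$I_u(s)=s^\alpha\int_{\{x_n=s\}}\Theta_s(u,x')\sigma_n\,dx',\qquad \Theta_s(t,x')=\phi(x',s)\int\rho(y'-x')\operatorname{sgn}(t-v(y',s))\,dy'.$$
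The term $I_v$ has the same form, with $v$, $\tau$ and the function
$$(t,y')\mapsto\int\phi(x',s)\rho(y'-x')\operatorname{sgn}(t-u(x',s))\,dx'.$$
Both functions are nondecreasing in $t$. Their horizontal gradients are bounded by a constant depending only on $\rho$ and $\phi$.

For a.e. $s$, the conormal condition gives
$$s^\alpha\int_{\{x_n=s\}}\varphi\sigma_n\,dx'=\int_{\{x_n<s\}}\sigma\cdot\nabla\varphi\,d\mu$$
for all $\varphi\in W^{1,2}(\mu)$ compactly supported in $B_4$. Take $\varphi=\Theta_s(u,x')$ in the strip, first smoothing $\operatorname{sgn}$. The term containing $\partial_t\Theta_s$ is nonnegative. Hence
$$I_u(s)\ge-C_{\rho,\phi}\int_{\{x_n<s\}}|\sigma|\,d\mu,$$
and the right side tends to zero with $s$. The same holds for $I_v$. Letting $\varepsilon\to0$ and then shrinking $\rho$ proves (5.1).

*Step 2: tangential derivatives.* Fix $\kappa$ with $(\alpha-1)_+<\kappa<\alpha$. We show that
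$$\int_{B_2^+}x_n^{\kappa-1}|\nabla'u|\,dx\le C.\tag{5.2}$$
Let $b(t)=\int_0^ta$ and $W=b(\max(u,v))-b(\min(u,v))$. Then
$$\partial_jW_{ij}=\operatorname{sgn}(u-v)(\sigma-\tau)_i,\qquad|W|\le C|u-v|,\qquad W_{nn}\ge|u-v|/\Lambda.$$

Choose $\psi(x_n)$ positive and bounded on $[0,4]$, with $\psi'=-x_n^{\kappa-\alpha}$. Let $\zeta$ be a cutoff between $B_2$ and $B_3$, and let $m$ be a large integer. The function $\phi=\zeta^m\psi$ belongs to $W^{1,2}(\mu)$, so it is admissible in (5.1) by density.

Since $x_n^\alpha\nabla\phi\to0$ at the boundary, integration by parts gives $\int W_{ij}\partial_j(x_n^\alpha\partial_i\phi)\,dx\ge0$. Consequently
$$\int\zeta^mx_n^{\kappa-1}|u-v|\le C\int_{B_3^+}\big(\zeta^{m-1}x_n^{\alpha-1}+x_n^\alpha\big)|u-v|.$$
The left side is finite because $u$ is bounded. As $\kappa<\alpha$, Young's inequality gives, for $m$ large and any $\eta>0$,
$$\zeta^{m-1}x_n^{\alpha-1}\le\eta\zeta^mx_n^{\kappa-1}+C_\eta x_n^\alpha.$$
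After absorption, the left side is at most $C\int_{B_3}|u-v|\,d\mu\le C|h|$. Dividing by $|h|$ and letting $h\to0$ proves (5.2).

*Step 3: the normal derivative.* Consider the cylinders
$$Q=B'_r(z)\times(r,2r),\qquad Q^*=B'_{2r}(z)\times(r/2,4r),\qquad\widehat Q=B'_{2r}(z)\times(0,4r),$$
with $\widehat Q\subset B_2^+$. Let $o_Q=\inf_c|Q^*|^{-1}\int_{Q^*}|u-c|\,dx$. We claim that
$$o_Q\le Cr^{2-n-\kappa}\int_{\widehat Q}x_n^{\kappa-1}|\nabla'u|\,dx.\tag{5.3}$$

By scaling, take $r=1$. Fix $\vartheta\in C_c^\infty(B_2'(z))$ with integral one, and put
$$\bar b(s)=\int\vartheta(x')\,b_{nn}(u(x',s))\,dx'.$$
Test the equation with $\vartheta(x')\ell(x_n)$, where $\ell(4)=0$ and $\ell'=1_{(1/2,4)}\operatorname{sgn}\bar b'$. We have $\sigma_i=\partial_nb_{in}(u)+O(|\nabla'u|)$. For $i<n$, two integrations by parts give
$$\int x_n^\alpha\ell\,\partial_i\vartheta\,\partial_nb_{in}(u)=\int(x_n^\alpha\ell)'\,\vartheta\,\partial_ib_{in}(u).$$
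It follows that
$$\int_{1/2}^4|\bar b'|\le C\int_{\widehat Q}x_n^{\alpha-1}|\nabla'u|.$$
Since $\kappa<\alpha$ and $b_{nn}$ is bi-Lipschitz, the horizontal Poincaré inequality gives (5.3).

*Step 4: summation.* Let $2\le p<p_0(n,2\Lambda)$. Cover $Q$ by boundedly many balls on which $x_n^\alpha$ is nearly constant. The interior case of Theorem A, Caccioppoli's inequality and local boundedness give
$$\int_Q|\nabla u|^pd\mu\le Cr^{n+\alpha-p}o_Q^p.$$
Using $o_Q\le Cr^\beta$ and (5.3),
$$\int_Q|\nabla u|^pd\mu\le Cr^{\,1+\alpha-\kappa-(1-\beta)(p-1)}\int_{\widehat Q}x_n^{\kappa-1}|\nabla'u|\,dx.$$
Sum over a covering with bounded overlap at each small dyadic scale $r$, and use (5.2). The sum over scales converges if the exponent of $r$ is positive. Away from the boundary, Theorem A applies directly.

Since $\kappa$ can be taken arbitrarily close to $(\alpha-1)_+$, the proposition holds with
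$$p_1=\min\Big\{p_0(n,2\Lambda),\ 1+\frac{\min\{1+\alpha,2\}}{1-\beta}\Big\}>\min\{2+\alpha,3\}.\qquad∎$$

*Proof of Theorem B.* The stopping-time argument of Section 4 works for the doubling measure $\mu$, with exponent $n+\alpha$ in $\lambda_0$. It remains to prove Lemma 4.1 for $\mu$ and $s<p_1$.

In the contradiction argument, rescale the balls to $B_1(h_ke_n)$. If $h_k\to\infty$, absorb $(x_n/h_k)^\alpha$ into the coefficients and the data. This reduces to the interior case already treated.

Otherwise we may assume $h_k\to h$ and work in $B_3(he_n)$. Subtract the means of $u_k$. By the weighted Sobolev–Poincaré inequality [LP, Lemma 2.6] and interior compactness, a subsequence converges to some $u$, weakly in $W^{1,2}(\mu)$ and strongly in $L^2(\mu)$.

Let $a_k(t)$ be the averaged coefficients, and assume $a_k\to a$ weakly-* in $L^\infty(\mathbb R)$. Their primitives $b_k$ converge locally uniformly, so
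$$a_k(u_k)\nabla u_k=\operatorname{div}b_k(u_k)\rightharpoonup a(u)\nabla u.$$
The error from averaging in $x$ is bounded in $L^2(\mu)$. As before, it tends to zero locally in $\{x_n>0\}$. Hence $u$ is a homogeneous conormal solution for $a$.

Proposition 5.1 and Theorem A bound $\nabla u$ in $L^s(B_2(he_n),\mu)$. The sequence $(u_k)$ is an approximate solution in the open half-space, so Lemma 3.2 applies there. The weighted Caccioppoli and Poincaré inequalities give (4.1) on the boundary. The rest of the proof of Lemma 4.1 is unchanged. ∎

## 6. Proof of Theorem C

In case 1, let $d=4$ and $\alpha=0$, and let $y$ denote the last four coordinates. In case 2, let $d=2+\alpha$ and $y=(x_{n-1},x_n)$. Put $\beta=1-d/p\in(0,1)$, and let $m(y)$ be the density of $\mu$.

*Step 1: a homogeneous profile.* We need elliptic matrices $a_\pm$ and a nonzero function $U(y)$, homogeneous of degree $\beta$ and locally Lipschitz away from the origin, such that
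$$\operatorname{div}(m\Sigma)=0\quad\text{in the whole space},\qquad\text{where }\Sigma=a_{\operatorname{sgn}U}\nabla U.\tag{6.1}$$
In case 1, Fernández-Real [FR, §2] constructs such a profile in $\mathbb R^4$, with symmetric $a_\pm$, for every $\beta\in(0,1)$.

In case 2, take $a_\pm=I\pm\kappa J$, where $J(\xi_1,\xi_2)=(-\xi_2,\xi_1)$. In the first quadrant let $U=r^\beta\varphi(\theta)$, with $\varphi>0$ on $[0,\pi/2)$ and $\varphi(\pi/2)=0$. Extend $U$ to be odd in $y_1$. Then $\Sigma_1$ is even and $\Sigma_2$ is odd in $y_1$, so the normal flux is continuous across $\{y_1=0\}$. The origin is removable by homogeneity. It remains to arrange that, in the quadrant,
$$\Delta U+\frac\alpha{y_2}(U_2+\kappa U_1)=0,\qquad y_2^\alpha(U_2+\kappa U_1)\to0\quad\text{as }y_2\to0.$$

If $\alpha=0$, take $\varphi=\sin(\beta(\pi/2-\theta))$ and $\kappa=\cot(\beta\pi/2)$.

If $\alpha>0$, the equation becomes
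$$\mathcal L\varphi:=\varphi''+\alpha(\cot\theta-\kappa)\varphi'+\big(\beta(\beta+\alpha)+\alpha\beta\kappa\cot\theta\big)\varphi=0.$$
The Frobenius method gives a solution that is analytic on $[0,\pi/2]$, has $\varphi(0)=1$, and depends continuously on $\kappa$. The boundary condition then holds automatically. We compute
$$\mathcal L\cos\theta=-\big(1+\alpha-\beta(\beta+\alpha)\big)\cos\theta+\alpha\kappa\Big(\sin\theta+\beta\frac{\cos^2\theta}{\sin\theta}\Big).$$
On $(0,\pi/2)$ this is negative for $\kappa=0$ and positive for large $\kappa$. With $\varrho=e^{-\alpha\kappa\theta}\sin^\alpha\theta$, Green's identity reads
$$-\varrho\,(\varphi\sin\theta+\varphi'\cos\theta)\big|_{\theta=\theta_0}=\int_0^{\theta_0}\varrho\,\varphi\,\mathcal L\cos\theta\,d\theta.$$
For $\kappa=0$, it excludes a first zero $\theta_0\le\pi/2$ of $\varphi$. For large $\kappa$, taking $\theta_0=\pi/2$ shows that $\varphi$ cannot be positive on all of $[0,\pi/2]$.

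At the least $\kappa$ for which positivity fails, $\varphi$ is nonnegative and has a zero. An interior zero would be double, which is impossible. So the only zero is $\pi/2$, as required.

*Step 2: cutting off.* Extend $a_\pm$ by the identity in the remaining variables. The skew matrix
$$M=\frac{\Sigma\otimes y-y\otimes\Sigma}{d+\beta-2}$$
satisfies $\partial_j(mM_{ij})=m\Sigma_i$, by (6.1) and homogeneity. Thus $m(\zeta\Sigma+M\nabla\zeta)$ is divergence free for every smooth $\zeta\ge0$. It follows that $\zeta U$ solves the equation with coefficients $a_\pm$ and datum
$$F=(Ua_{\operatorname{sgn}U}-M)\nabla\zeta,\qquad|F|\le C|y|^\beta|\nabla\zeta|.$$

Let $\zeta$ be the product of a fixed cutoff between $B_{1/2}$ and $B_1$ and a standard cutoff that vanishes for $|y|<\varepsilon$ and equals $1$ for $|y|>2\varepsilon$. Since $p(1-\beta)=d$,
$$\|F\|_{L^p(\mu)}\le C,\qquad\|\nabla(\zeta U)\|_{L^p(\mu)}^p\ge c\log(1/\varepsilon).$$

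*Step 3: smooth coefficients.* Fix a smooth convex interpolation $a(t)$ that equals $a_\pm$ for $\pm t\ge1$. The function $K\zeta U$ solves the equation for $a$ with datum
$$K\big[F+(a(K\zeta U)-a_{\operatorname{sgn}U})\nabla(\zeta U)\big].$$
For fixed $\varepsilon$, the second term in the bracket tends to zero in $L^p(\mu)$ as $K\to\infty$, by dominated convergence.

For this one matrix $a$, we therefore obtain solution pairs $(u_j,F_j)$ supported in $B_1$ with
$$\|F_j\|_{L^p(\mu)}\le2^{-j}\|\nabla u_j\|_{L^p(\mu)},$$
and with $\|\nabla u_j\|_{L^p(\mu)}$ as large as we wish. The upper bound on $p$ has not been used yet. So the estimate (1.2) fails for every $p>4$ when $n\ge4$, and its conormal version fails for every $p>2+\alpha$ when $n\ge2$.

*Step 4: one solution outside $W^{1,p}$.* Replacing $(u_j,F_j)$ by $(u_j(x/r),r^{-1}F_j(x/r))$ preserves the equation. It multiplies both norms by $r^{(n+\alpha-p)/p}$. Since $p<n+\alpha$, we can arrange $\|\nabla u_j\|_{L^p(\mu)}=1$ with support in a ball of radius $r_j\le4^{-j}$.

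Translate these balls in the $x_1$ direction so that they are disjoint and stay in a bounded set. Put $u=\sum u_j$ and $F=\sum F_j$. By Hölder's inequality and the Poincaré inequality in $x_1$,
$$\|u_j\|_{W^{1,2}(\mu)}\le C\mu(B_{r_j})^{1/2-1/p}.$$
Hence $u\in W^{1,2}(\mu)$, and it solves the equation with $F\in L^p(\mu)$. But $\int|\nabla u|^pd\mu=\sum_j1=\infty$. ∎
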